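# Exact Polygon Aggregation at All Scales in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Given polygons with $n$ vertices and a scale $\alpha$, polygon aggregation asks for a covering set that minimizes area plus $\alpha$ times perimeter. The best known algorithms take $\tilde O(n^4)$ time for one scale and $\tilde O(n^6)$ time for the hierarchy of all scales, whose size was known to be $O(n^2)$. We prove that the hierarchy has worst-case size $\Theta(n)$. For $b$-bit inputs, we compute exact optima for all $b$-bit scales simultaneously in time $n^2b^{O(1)}$. The algorithm never builds the arrangement of candidate boundary arcs. It alternates between rounding the arcs and computing a planar maximum flow, whose slacks determine how finely each arc is rounded next.

## 1. Introduction

Let $B$ be a union of interior-disjoint polygons with $n$ vertices in total. A *solution* is a compact set $S\supseteq B$ with piecewise smooth boundary. An *optimum* at scale $\alpha$ is a solution minimizing
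$$g_\alpha(S)=|S|+\alpha\operatorname{per}(S),$$
where $|S|$ denotes area. Rottmann et al. [2] introduced this objective for map generalization, with boundaries restricted to a given subdivision.

**Previous results.** Blank et al. [1] removed that restriction. They showed that an optimum is bounded by pieces of input edges and arcs of radius $\alpha$, and that optima grow with $\alpha$. They obtained the following bounds, which to our knowledge are the best known.

- One scale takes $O(n^4\operatorname{polylog}n)$ time, by a minimum cut in the arrangement of $O(n^2)$ candidate arcs.
- There are $O(n^2)$ combinatorially different optima over all scales.
- All scales take $O(n^6\operatorname{polylog}n)$ time, given an oracle that intersects transcendental functions. Without the oracle, a $(1+\varepsilon)$-approximation costs further factors logarithmic in $1/\varepsilon$ and in the spread of the input.

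The same kind of arrangement causes the $O(n^4\log^3n)$ bound for separating two colours of polygons [4]. For pure perimeter minimization ($\alpha=\infty$), where all clusters are convex, Abrahamsen et al. [3] give a near-linear algorithm for unit discs and note an extension to polygons.

**Model.** Input coordinates are integers in $[0,U]$, where $U\ge n$ may be enlarged at will. We put $\Lambda=\log U$, and $\tilde O$ hides factors $\Lambda^{O(1)}$. As in [1], lengths and areas are computed and compared exactly, on a real RAM with square roots and trigonometric functions and their inverses. All algorithms are deterministic.

**New results.** The *features* of $B$ are the vertices and open edges of $\partial B$. The *description* of an optimum lists the features that meet its boundary and the ordered pairs of features joined by its arcs. Together with $\alpha$, the description determines the optimum, provided the optimum is *regular* in the sense of Section 2. Regular optima always exist.

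**Theorem 1.** If $\alpha$ is a ratio of integers in $[1,U]$, an exact optimum can be computed in $\tilde O(n^2)$ time.

**Theorem 2.** Choose a regular optimum for every real $\alpha>0$. As $\alpha$ increases, the description undergoes $O(n)$ insertions and deletions in total. This bound is tight.

**Theorem 3.** Exact optima for all $U^2$ scales $\alpha=j/U$, $1\le j\le U^2$, can be computed in total time $\tilde O(n^2)$. The output is the first description and the $O(n)$ subsequent changes.

Section 9 derives a $(1+\varepsilon)$-approximation for all real scales and an algorithm for the Cheeger constant of an arbitrary polygon.

**Method.** Each candidate arc has a tolerance and is replaced by a path, rounded outward, whose extra cost is about that tolerance. Nearby arcs share pieces of their paths. In a maximum flow on the rounded arrangement, the arcs of the optimum have small total slack, while two arcs of small slack cannot cross deeply. We therefore use the slacks as the next tolerances. This halves the total error and keeps the arrangement small. After $O(\Lambda)$ rounds the surviving arcs do not cross, and one more cut gives the exact optimum.

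Rounding to portals is familiar from Arora [6], and discarding variables of large reduced cost is standard in scaling algorithms. The reduction from an arrangement to a planar cut comes from [1, 2, 4].

## 2. Preliminaries

An *$\alpha$-arc* is a directed circular arc of radius $\alpha$ and angle at most $\pi$, with its centre on its right. A *candidate* is an $\alpha$-arc such that:

- its endpoints lie on $\partial B$ and its interior avoids $B$;
- it is tangent to any open edge containing one of its endpoints;
- it does not join two parallel open edges.

The features containing its endpoints are its *anchors*, and the ordered pair of anchors is its *type*. For a given $\alpha$ there is at most one candidate of each type. By Euler's formula, a family of pairwise non-crossing candidates therefore has $O(n)$ members.

We use three published results.

**(F1)** [1] In every optimum, the maximal boundary pieces whose interiors avoid $\partial B$ are $\alpha$-arcs. They have disjoint interiors and have the solution on their left. In some optimum all these arcs are candidates. We call such an optimum *regular*.

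**(F2)** [1] If $S,S'$ are optima at scales $\alpha<\alpha'$, then $S\subseteq S'$.

**(F3)** [5] A maximum flow in an $N$-node directed planar network with multiple sources and sinks can be computed in $O(N\log^3N)$ time.

The main technical result is the following.

**Proposition 4.** Let $\alpha$ be a ratio of integers in $[1,U^2]$, and let $S^*$ be an unknown regular optimum. Suppose we are given some of its arcs, called *fixed arcs*, and a list $\mathcal A$ of $m$ candidates. Suppose that the interiors of these candidates avoid the fixed arcs, and that $\mathcal A$ contains the set $\mathcal A^*$ of all other arcs of $S^*$. Then a regular optimum can be computed in time $\tilde O(n+m+(mn)^{2/3})$.

Through Section 7 we scale so that $\alpha=1$, and write $\mathrm{OPT}=g_1(S^*)$. A *wall* is a closed edge of $\partial B$ or a fixed arc. There are $O(n)$ walls, and they do not cross.

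**Separation.** Centres, endpoints and intersection points of candidates have algebraic coordinates of bounded degree and height $U^{O(1)}$. By standard root bounds [7], there is $\eta=U^{-O(1)}$ such that each of the following quantities is zero or at least $\eta$:

- the distance between two points, each a candidate endpoint or an isolated intersection of two candidates;
- the distance from a candidate endpoint to a wall;
- the sine of the angle at which two candidates meet.

**Coordinates along an arc.** Let $e$ be a unit arc with centre $o_e$ and length $|e|$. For a point $z$, let $\rho=|z-o_e|$, and let $\varphi$ be its clockwise angle about $o_e$ from the start of $e$. Define
$$y_e(z)=1-\rho,\qquad s_e(z)=\min(\varphi,|e|-\varphi).$$
The *height* $y_e$ is positive to the right of $e$. The value $s_e$ is the distance along $e$ to the nearer end. The *excess* of a path $Q$ is
$$X_e(Q)=\operatorname{len}Q-\int_Q\frac{1+\rho^2}{2}\,d\varphi=\operatorname{len}Q-\int_Q\Big(\rho+\frac{y^2}{2}\Big)d\varphi .$$

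Suppose $Q_1$ followed by the reverse of $Q_2$ runs once clockwise around a region $R$ not containing $o_e$. Green's formula gives
$$X_e(Q_1)-X_e(Q_2)=\operatorname{len}Q_1-\operatorname{len}Q_2-|R|.\tag{1}$$
Subarcs of $e$ have excess zero. So if a subarc is replaced by a path on its right, the excess of that path is the added length plus the added area.

If $Q$ is a graph $y(\varphi)$ with $0\le y\le1/2$, then $\rho\le\sqrt{\rho^2+y'^2}\le\rho+y'^2$, and hence
$$-\int y^2\,d\varphi\le X_e(Q)\le\int y'^2\,d\varphi.\tag{2}$$
If $Q$ is any path on which $|y|\le Y\le1/2$, and its end heights differ by $h$, then $\int_Q\rho\,|d\varphi|\le\sqrt{(\operatorname{len}Q)^2-h^2}$. Hence
$$X_e(Q)\ge\frac{h^2}{2\operatorname{len}Q}-Y^2\operatorname{len}Q.\tag{3}$$

## 3. Two consequences of optimality

The first lemma will let us give larger tolerances to arcs in crowded places.

**Lemma 5 (weights).** In $\tilde O(n+m)$ time one can compute $\nu=O(n\Lambda)$ and weights $1\le a(e)\le\nu$ for $e\in\mathcal A$ such that:

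1. for every $a\ge1$, only $O(na\Lambda)$ arcs have weight at most $a$;
2. $\sum_{e\in\mathcal A^*}a(e)\le\nu$.

*Proof.* There are $O(\Lambda)$ length classes $[L,2L)$, with $L$ a power of two. We treat each separately.

Cut the parts of each edge within $100L$ of its endpoints into $O(1)$ pieces of length at most $L$. These pieces and the vertices are the $O(n)$ *sites*. An arc endpoint lying in no site is *deep*. If $e$ has a deep endpoint, put $a(e)=1$. Otherwise let $a(e)$ count the sites whose midpoints lie in the axis-parallel square of side $10L$ centred at the start of $e$. Orthogonal range counting computes these weights.

We first show that $O(n)$ arcs have a deep endpoint. Let $Z$ be a connected set of diameter at most $5L$ that avoids $\operatorname{int}B$. Edges with a deep point in $Z$ form disjoint chords of a disc of radius $90L$ centred in $Z$, and each passes within $5L$ of the centre. Each chord cuts off more than a third of the circle on either side, so among any three, one separates the other two. But $Z$ cannot pass through an edge, which has $\operatorname{int}B$ on one side. Thus at most two edges have a deep point in $Z$.

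Taking $Z$ to be a site together with its arcs shows that each site has $O(1)$ arcs to deep points. Taking $Z$ to be two intersecting arcs, all of whose endpoints are deep, shows that they join the same two edges. Keeping one such arc per pair of edges therefore gives a simple planar graph. Both counts are $O(n)$.

Now consider the arcs without deep endpoints that start at a given site. If one of them has weight at most $a$, then all of them end in the at most $a$ sites that it counts. This proves part 1.

For part 2, comparing $S^*$ with its union with a disc of radius $r$ shows that $\partial S^*$ has length at most $2\pi r+\pi r^2$ inside the open disc. Since $L\le\pi$, each site is counted by $O(1)$ arcs of $\mathcal A^*$ in this class. So each class contributes $O(n)$. ∎

**Lemma 6 (clearance).** Let $e\in\mathcal A^*$, and let $z$ satisfy $0<y_e(z)\le s_e(z)/1000$. Every wall through $z$ has diameter less than $4y_e(z)$.

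*Proof.* Put $h=y_e(z)$ and $s=s_e(z)$, and let $x$ be the radial projection of $z$ onto $e$. Consider the region
$$R=\{\,0<y<8h(1-|\varphi-\varphi(x)|/s)\,\}.$$
By (2), its upper boundary has excess at most $128h^2/s<h$.

For each radius in $(h,2h)$, the part of the circle about $x$ with $y>0$ is a connected arc in $R$. Near its ends it lies outside $S^*$. A wall through $z$ of diameter at least $4h$ meets all these arcs, because it cannot cross $e$. The wall lies in $S^*$, so $\partial S^*$ also meets all these arcs. Hence $\partial S^*$ has length at least $h$ in $R$. Adding $\overline R$ to $S^*$ would then lower the cost, a contradiction. ∎

## 4. Rounded paths

Fix a sufficiently small absolute constant $c>0$. Let $C_0$ be a sufficiently large constant and put $s_0=U^{-2C_0}$. Write $[x]$ for the largest power of two not exceeding $x$. For a *tolerance* $t\ge s_0$ that is a power of two, define
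$$b_t(s)=\min(\sqrt{ts},\,c^2s).$$

We construct a path $\pi_t(e)$ that follows $e$ at height about $b_t(s)$. Choose $O(\Lambda)$ angles
$$s_0=\varphi_1<\dots<\varphi_k=|e|-s_0,\qquad cs_i\le\varphi_{i+1}-\varphi_i\le3cs_i,$$
where $s_i=\min(\varphi_i,|e|-\varphi_i)$. Two geometric progressions meeting at the midpoint will do.

The $i$th *portal* is obtained from the point with angle $\varphi_i$ and height $b_t(s_i)$ as follows.

1. Choose horizontal or vertical lines, whichever make an angle of at least $45^\circ$ with $e$ at $\varphi_i$.
2. Move at constant height to the nearest such line whose coordinate is a multiple of $[cs_i/100]$.
3. Move along that line to the nearest point whose other coordinate is a multiple of $[b_t(s_i)/100]$.

Join the start of $e$, the portals in order, and the end of $e$ by right-turning unit arcs, called *links*. This is $\pi_t(e)$. Its first and last links are *end links*. Any other link, starting at the $i$th portal, has *class* $([s_i],t)$. Along a link of class $(L,t)$ we have $L/2\le s_e\le3L$.

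**Lemma 7.** The path $\pi_t(e)$ is a graph $y(\varphi)$ over $e$, and
$$\tfrac12b_t(s)\le y\le2b_t(s),\qquad |y'|\le\frac{b_t(s)}{cs}\le c,\qquad\int y'^2\,d\varphi\le\kappa t$$
for some $\kappa=O(\Lambda)$. We take $\kappa\ge c^{-2}$.

*Proof.* While $|y|,|y'|\le1/2$, the polar equation of a unit circle gives $|y''|=O(|y|+y'^2)$, with an absolute constant.

A link other than an end link spans an angle $\delta\in[0.8cs,4cs]$, and its end heights are within 10% of $b=b_t(s)$. Both $\delta$ and $b/\delta$ are $O(c)$. So the slope of the link differs from that of the linear interpolant of its end heights by $O(c)\,b/\delta$. The same holds for an end link, whose height changes between $0$ and about $c^2s_0$ over an angle of about $s_0$. This gives the first two bounds.

For the third, integrate $y'^2\le\min(c^2,\,t/(c^2s))$ and use $t\ge s_0$. ∎

## 5. The refinement algorithm

### 5.1 Flows and slack

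Let $H$ be an arrangement of curves that includes the walls. Form a planar network whose nodes are the faces of $H$. Across each edge of $H$, allow flow in either direction up to the length of the edge. Attach a pendant source of unlimited capacity to each face in $B$. Attach a pendant sink to every other face, with capacity equal to its area, which is unlimited for the outer face.

Finite cuts correspond to solutions that are unions of faces. The cost of such a solution is $|B|$ plus the value of the cut. So the maximum flow value $\Phi$ satisfies
$$|B|+\Phi\ge\mathrm{OPT}.\tag{4}$$

Fix a maximum flow. For a directed path $Q$ in $H$, let $\operatorname{flux}Q$ be the net flow across it from left to right. Its *slack* is $\operatorname{len}Q-\operatorname{flux}Q$. Slack is nonnegative and additive along paths. The net flow $\operatorname{out}(F)$ from a bounded face $F$ to its neighbours satisfies
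$$\operatorname{out}(F)+|F|\ge0.\tag{5}$$

### 5.2 The rounds

Put $K=10^8\kappa$. We maintain a number $\Delta$, a set of *live* arcs in $\mathcal A$, and a tolerance $t(e)$ for each live arc. There are three invariants.

**(I1)** All arcs of $\mathcal A^*$ are live, and $\sum_{e\in\mathcal A^*}t(e)\le\Delta$.

**(I2)** Every live arc satisfies $\Delta a(e)/(4\nu)\le t(e)\le\Delta$.

**(I3)** (No deep crossings.) Let $e,f$ be live, let $x$ be an interior point of $f$, and put $s=s_f(x)$. Let $I$ be a subarc of $e$ lying within distance $s/K$ of $x$, and put $\sigma=\max(\operatorname{len}I,\max_Is_e)$. If $t(e)\sigma\le K\Delta s$, then $I$ does not contain both a point with $y_f\ge h$ and a point with $y_f\le-h$, where
$$h=\sqrt{K\,\big(t(e)\sigma+t(f)s\big)}.$$

Initially all arcs are live, $\Delta=4\nu$, and $t(e)$ is $a(e)$ rounded up to a power of two. Lemma 5 gives (I1) and (I2). Invariant (I3) holds because $t(e)\ge1$ makes $h>\operatorname{len}I$.

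While $\Delta>U^{-C_0}$, perform the following round.

1. Construct $\pi_t(e)$ for every live $e$ and every power of two $t\in[t(e),K^2\Delta]$. Merge identical links. Write $\pi(e)=\pi_{t(e)}(e)$.
2. Call a link of class $(L,t)$ *blocked* if it meets a wall of diameter at least $30b_t(L)$. Discard every arc that has a blocked link on one of its paths.
3. Let $H$ be the arrangement of the walls and all paths of the remaining arcs. Compute a maximum flow, and let $r(e)$ be the slack of $\pi(e)$.
4. Put $\Delta'=\Delta/2$. Let $t'(e)$ be the least power of two that is at least
$$\frac{t(e)+r(e)/\kappa}{16}+\frac{\Delta'a(e)}{4\nu}.$$
Discard $e$ if $t'(e)>\Delta'$, and continue with $t'$ and $\Delta'$.

There are $O(\Lambda)$ rounds, and all tolerances stay above $s_0$. Step 4 ensures (I2), and it gives
$$t(e)\le16\,t'(e),\qquad r(e)\le16\kappa\,t'(e).\tag{6}$$

**Lemma 8.** A round preserves (I1).

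*Proof.* A link of class $(L,t)$ has height at most $6b_t(L)$, and at most $2c^2s$ at each of its points. By Lemma 6, step 2 discards no arc of $\mathcal A^*$.

Let $R_e$ be the region between $e$ and $\pi(e)$, and put
$$\omega=\mathbf 1_{S^*}+\sum_{e\in\mathcal A^*}\mathbf 1_{R_e}.$$
The oriented boundary $\Gamma$ of $\omega$ is $\partial S^*$ with each $e\in\mathcal A^*$ replaced by $\pi(e)$. So $\omega$ is constant on each face of $H$, up to a null set. It is nonnegative, at least 1 on $B$, and zero on the outer face. By (5) and (4),
$$\operatorname{flux}\Gamma+\int\omega=\sum_F\omega(F)\big(\operatorname{out}(F)+|F|\big)\ge\Phi+|B|\ge\mathrm{OPT}.$$
By (1), (2) and Lemma 7,
$$\operatorname{len}\Gamma+\int\omega=\mathrm{OPT}+\sum_{e\in\mathcal A^*}X_e(\pi(e))\le\mathrm{OPT}+\kappa\Delta.$$
Subtracting gives $\sum_{\mathcal A^*}r(e)\le\kappa\Delta$. Therefore
$$\sum_{e\in\mathcal A^*}t'(e)\le2\Big(\frac{\Delta}{8}+\frac{\Delta}{8}\Big)=\Delta'.$$
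In particular, step 4 discards no arc of $\mathcal A^*$. ∎

**Lemma 9.** After a round, (I3) holds for $t'$ and $\Delta'$.

*Proof.* Suppose $e,f,x,I$ violate it, with $h^2=K(t'(e)\sigma+t'(f)s)$. Then
$$2h\le\operatorname{len}I\le4s/K.$$
All heights and excesses below are relative to $f$. We show that a coarser path of $f$ bypasses the crossing so cheaply that $\pi(e)$ or $\pi(f)$ must have large slack.

Let $P$ be the part of $\pi(e)$ over $I$. By Lemma 7 and (6), each point of $P$ is within $h/100$ of the corresponding point of $I$, and $\operatorname{len}P\le2\operatorname{len}I$. Near $P$ we have $0.9s\le s_f\le1.1s$, and $\pi(f)$ has height at most $h/100$ there.

Choose a power of two $\tau$ with $h/16<\sqrt{\tau s}\le h/8$. By (6) and the hypothesis $t'(e)\sigma\le K\Delta's$,
$$t(f)\le\tau\le h^2/s\le K^2\Delta.$$
So $\pi_\tau(f)$ lies in $H$. Since $h\le2s/K$, the square root attains the minimum in $b_\tau$ near $P$. The height of $\pi_\tau(f)$ there is thus between $h/40$ and $h/3$.

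Let $\pi^+$ be the pointwise higher of $\pi(f)$ and $\pi_\tau(f)$. It is a path in $H$ with the same endpoints as $f$. The path $P$ crosses the band between $\pi(f)$ and $\pi^+$. Let $Q$ be a minimal subpath that does so. Its end heights differ by at least $h/100$, so (3) gives
$$X_f(Q)\ge\frac{h^2}{10^5\operatorname{len}I}.$$

We now define two paths with common endpoints.

- If $Q$ runs from $\pi(f)$ to $\pi^+$, let $Q_1$ follow $\pi(f)$ from its start to $Q$, and then follow $Q$.
- Otherwise let $Q_1$ follow $Q$, and then follow $\pi(f)$ to its end.

In either case let $Q_2$ be the part of $\pi^+$ with the same endpoints as $Q_1$. Then $Q_1$ followed by the reverse of $Q_2$ runs clockwise around a part $R$ of the band, and $R$ is a union of bounded faces.

The net flow into $R$ is $\operatorname{flux}Q_1-\operatorname{flux}Q_2$. By (5) it is at most $|R|$. The slack of $Q_1$ is at most $r(e)+r(f)$, and $\operatorname{flux}Q_2\le\operatorname{len}Q_2$. Using (1), we get
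$$r(e)+r(f)\ge\operatorname{len}Q_1-\operatorname{len}Q_2-|R|=X_f(Q_1)-X_f(Q_2).$$
By (2) and Lemma 7, $X_f(Q_2)\le2\kappa\tau$, and the part of $Q_1$ on $\pi(f)$ has excess at least $-20t(f)\ge-\kappa\tau$. Hence
$$r(e)+r(f)\ge\frac{h^2}{10^5\operatorname{len}I}-\frac{3\kappa h^2}{s}\ge\frac{h^2}{10^6\operatorname{len}I}\ge100\kappa\,\big(t'(e)+t'(f)\big).$$
The second step uses $\operatorname{len}I\le4s/K$, and the last uses $\sigma,s\ge\operatorname{len}I$. This contradicts (6). ∎

## 6. The arrangement stays small

Consider the links constructed in step 1. A *witness* of a link of class $(L,T)$ is a live arc $f$ with $t(f)\le T$ such that $\pi_T(f)$ contains the link. The next lemma says that the links of one class behave like parallel lanes with spacing about $\sqrt{TL}$.

**Lemma 10.** Fix a class $(L,T)$ and put $W=\sqrt{TL}$.

(a) A disc of radius $d=O(L)$ meets $\tilde O(1+d/W)$ distinct links of the class.

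(b) Let $I$ be a subarc of length $O(L)$ of a live arc $e$, and define $\sigma$ as in (I3). Suppose $t(e)\sigma\le K\Delta L/2$. Let $w\ge\sqrt{t(e)\sigma}$ and $d=O(\min(w,L))$. Then $\tilde O(1+w/W)$ distinct links of the class come within distance $d$ of $I$.

*Proof.* Put $\lambda=L/(10^4K)$. If $W\ge\lambda/10$, the portals of the class lie on a square grid of spacing $L/\tilde O(1)$. A disc of radius $O(L)$ then meets $\tilde O(1)$ links, and both claims follow. So assume $W<\lambda/10$.

Let $D$ be a disc with centre $x_0$ and radius $\lambda$. Choose a witness for each link of the class that meets $D$. Every point of a link is within $4W$ of its witness. So each chosen witness has a point within $2\lambda$ of $x_0$ at which $L/2\le s\le3L$. Split the witnesses into $O(1)$ groups, in each of which the centres are within $1/100$ of each other. It suffices to treat one group.

Define
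$$p_f(z)=\tfrac12\big(1-|z-o_f|^2\big)=y_f(z)-\tfrac12y_f(z)^2.$$
For two witnesses $f,f'$, the difference
$$\delta(z)=p_f(z)-p_{f'}(z)=(o_f-o_{f'})\cdot\big(z-\tfrac12(o_f+o_{f'})\big)$$
is affine, with gradient of norm $\gamma=|o_f-o_{f'}|$. We claim that
$$\gamma\lambda\le\tfrac12\big(|\delta(x_0)|+\sqrt K\,W\big).\tag{7}$$

Suppose not. Then $|\delta(x_0)|<2\gamma\lambda$, so $o_f-o_{f'}$ is nearly tangent to $f'$ near $x_0$. Take a subarc of $f'$ of length $1000\lambda$ centred within $2\lambda$ of $x_0$. Along it, $p_f=\delta$ changes monotonically at rate at least $\gamma/2$. At its centre, $|\delta|\le4\gamma\lambda$. So $p_f$ reaches both $\pm246\gamma\lambda$, and $y_f$ reaches both $\pm100\sqrt K\,W$. But (I3) applies to this subarc with $h^2\le7KW^2$. This contradiction proves (7).

Sort the witnesses into *bins* according to $\lfloor p_f(x_0)/W\rfloor$. Within a bin, (7) gives $\gamma=\tilde O(W/L)$. The portals of the corresponding links therefore lie within $\tilde O(W)$ of the circle of one fixed witness, and within $O(cL)$ of $x_0$. They lie on $O(1)$ grid lines, each at an angle of at least $30^\circ$ to that circle, and have spacing $\Omega(W)$ along these lines. Thus each bin accounts for $\tilde O(1)$ links.

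(a) If $d\le\lambda$, take $D$ concentric with the given disc. The relevant witnesses have $|p_f(x_0)|=O(d+W)$, so they occupy $O(1+d/W)$ bins. If $d>\lambda$, cover the disc by $\tilde O(1)$ discs of radius $\lambda$.

(b) If $d\ge\lambda/2$, then $L=\tilde O(w)$ and (a) suffices. Otherwise cut $I$ into $\tilde O(1)$ pieces, each with its $d$-neighbourhood inside a disc $D$ as above. Fix a piece, and suppose the relevant witnesses occupy $N\ge5$ bins. Choose witnesses $f_1,f_2,f_3$ from the lowest, median and highest occupied bins.

The piece contains points $z_1,z_3$ with $|p_{f_i}(z_i)|=O(w+W)$. At $x_0$, both $p_{f_2}-p_{f_1}$ and $p_{f_3}-p_{f_2}$ are at least $(N/2-2)W$. By (7),
$$p_{f_2}(z_1)\ge NW/4-O(w+\sqrt KW),\qquad p_{f_2}(z_3)\le-NW/4+O(w+\sqrt KW).$$
Applying (I3) to this piece and $f_2$ gives $NW=O(\sqrt K(w+W))$, as required. ∎

**Lemma 11.** A round takes $\tilde O(n+m+(mn)^{2/3})$ time.

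*Proof.* There are $\tilde O(m)$ links, in $O(\Lambda^2)$ classes. By (I2), a witness for class $(L,T)$ has weight at most $4\nu T/\Delta$. By Lemma 5, this class therefore has
$$\tilde O(n^2T/\Delta)\tag{8}$$
links.

*Pairs of links.* Consider a "short" class $(\ell,t)$ and a "long" class $(L,T)$, with $\ell\le L$. Put
$$q=\frac{\Delta\ell}{TL}.$$
A short link lies within $6b_t(\ell)$ of a subarc of its witness that has $\sigma\le3\ell$. By Lemma 10(b) and $t\le K^2\Delta$, the number of long links it meets is
$$\tilde O\Big(1+\sqrt{t\ell/(TL)}\Big)=\tilde O(1+\sqrt q).$$
If $TL\ge\min(t,\Delta)\,\ell$, this is $\tilde O(1)$, and the two classes have $\tilde O(m)$ intersecting pairs.

Otherwise we count in a second way. Cut each long link into $O(L/\ell)$ pieces lying over subarcs of length at most $\ell$. Each piece meets $\tilde O(1)$ short links. If $t>\ell$, this follows from Lemma 10(a). If $t\le\ell$, it follows from Lemma 10(b) with $w=\sqrt{3TL}$, because $TL<\Delta\ell$ and $TL<t\ell\le\ell^2$. By (8), the number of intersecting pairs is $\tilde O\big((n^2T/\Delta)(L/\ell)\big)=\tilde O(n^2/q)$.

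Taking the better of the two counts gives, up to polylogarithmic factors,
$$\min\big(m\sqrt q,\;n^2/q\big)\le(m\sqrt q)^{2/3}(n^2/q)^{1/3}=(mn)^{2/3}.$$

*End links.* An end link has length at most $2s_0$, which is $O(\min(W,L))$ for every class. By Lemma 10(a), it meets $\tilde O(1)$ links that are not end links. Only $O(1)$ distinct end links share a given candidate endpoint. By separation, an end link meets only those end links and walls that contain its candidate endpoint. So end links contribute $\tilde O(n+m)$ intersecting pairs.

*Walls.* To find the blocked links, run a plane sweep for each class on its links and the sufficiently long walls. Delete a link at its first contact with such a wall. The number of events is at most proportional to the number of curves plus the number of intersecting pairs of links.

If an unblocked link of class $(L,T)$ meets a wall, it passes within $30b_T(L)$ of each endpoint of that wall. By Lemma 10(a), each wall therefore meets $\tilde O(1)$ unblocked links other than end links.

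Thus $H$ has size $\tilde O(n+m+(mn)^{2/3})$ and can be built by a sweep in that time. The same bound covers the flow computation, by (F3), and the summation of slacks along links and paths. ∎

## 7. The exact optimum

**Proof of Proposition 4.** Run the rounds until $\Delta\le U^{-C_0}$. We claim that no two live arcs then cross.

Suppose $e$ and $f$ cross at $x$, named so that $s_e(x)\le s_f(x)=s$. Separation gives $s_e(x)\ge\eta$, and the sine of the crossing angle is at least $\eta$. The subarc of $e$ of length $\eta/K$ centred at $x$ has $\sigma\le2s$, and it reaches heights $\pm\Omega(\eta^2/K)$ relative to $f$. But (I3) applies to it with $h\le\sqrt{5K\Delta}$. This is a contradiction when $C_0$ is large, since $K=O(C_0\Lambda)$.

So there are $O(n)$ live arcs. Their interiors can meet only in external tangencies of two arcs. These tangencies form a planar contact graph, so there are $O(n)$ of them. The arrangement of the walls and the unrounded live arcs therefore has size $O(n)$.

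By (I1), $S^*$ is a union of faces of this arrangement. A minimum cut in it thus gives an optimum, which is regular by (F1). Lemma 11 bounds the total time. ∎

**Lemma 12.** Given $k$ features, one can list in $\tilde O(nk)$ time all candidates that have both anchors among them and whose interiors avoid the walls.

*Proof.* Fix the starting feature, and consider all right-turning unit semicircles that leave it, tangentially if it is an edge. For a vertex they foliate a punctured disc. For an edge they are translates of one another and foliate part of a strip.

Use the choice of semicircle and the length along it as coordinates. Each wall then splits into $O(1)$ monotone curves, and these curves do not cross. Their lower envelope can be computed in $O(n\log n)$ time, and it gives the first wall hit by each semicircle.

For each of the $k$ possible types, compute its arc, if there is one. Keep the arc if it hits no wall before its end and its midpoint lies outside $B$. ∎

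Theorem 1 follows from Lemma 12 applied to all features, and Proposition 4 with no fixed arcs and $m=O(n^2)$.

## 8. The hierarchy

We return to the original scale. Let $S\subseteq S'$ be regular optima at $\alpha<\alpha'$.

Their arcs have disjoint interiors. Indeed, near a common interior point, the complement of $S'$ would be a disc of radius $\alpha'$, and the complement of $S$ a disc of radius $\alpha$. Both discs would have that point on their boundary, and the larger would lie locally inside the smaller, which is impossible. It follows that the arc interiors of $S$ lie in $\operatorname{int}S'$, and those of $S'$ lie outside $S$.

Suppose $e\subset\partial S$ and $e'\subset\partial S'$ have the same type. An arc of a fixed type moves to its right as its radius grows; this elementary fact is proved in the parametric analysis of [1]. So $e$, $e'$ and the pieces of the anchors between their endpoints bound an open Jordan domain, to the right of $e$ and to the left of $e'$. We call this domain their *gap*. The pair is *stable* if its gap avoids $B$.

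**Lemma 13.** The gap $G$ of a stable pair is a component of $\operatorname{int}S'\setminus S$. For $\alpha<\beta<\alpha'$, every regular optimum $S_\beta$ has exactly one arc in $G$, and this arc has the type of $e$.

*Proof.* If an arc of $S$, $S_\beta$ or $S'$ meets $G$, then its interior lies in $G$. It therefore joins the two anchors and separates $e$ from $e'$.

Fix one of the three solutions and cross $G$ from $e$ to $e'$. Exits from the solution alternate with entries. Each exit is an arc with the type of $e$, and there is only one such candidate of each radius.

For $S_\beta$ we start inside and finish outside, so there is exactly one arc. For $S$ we start and finish outside, and its only possible exit, $e$, is not in $G$. So $G$ avoids $S$. In the same way, $G\subseteq\operatorname{int}S'$. ∎

**Proof of Theorem 2.** Take any finite increasing sequence of scales, with a regular optimum for each. Join arcs of consecutive optima when they form a stable pair, and call the resulting maximal chains *runs*. We show that there are $O(n)$ runs.

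Choose one arc from each run. These arcs have disjoint interiors, so they form a loopless plane multigraph whose nodes are the features. Here each input edge is represented by contracting a subsegment that contains all its attachment points.

Consider two chosen arcs of the same type. They are not a stable pair, since Lemma 13 would then put them in the same run. So their gap meets $B$, and hence meets $\partial B$. The gap must in fact contain a vertex. Otherwise an input edge inside it would end at the two anchors. Both anchors would then be vertices, and the edge would be the common chord of the two arcs, which lies outside their gap.

For each unordered pair of features, keep only the arcs of its more frequent direction. This loses at most half the arcs. Add an isolated node far away. Any two parallel edges now have a node on each side, so Euler's formula bounds the number of edges by three times the number of nodes. Thus there are $O(n)$ runs.

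A type enters or leaves the description only where a run starts or ends. By (F2), a feature that leaves the boundary never returns. So there are $O(n)$ changes, uniformly over all finite sequences of scales.

For tightness, take $\Theta(n)$ square frames whose holes have distinct sizes. Each hole is an independent subproblem and is filled at a scale proportional to its side length. ∎

To compute the hierarchy, call an arc of $S$ or $S'$ *unstable* if it belongs to no stable pair. Call a feature *active* for $(S,S')$ if

1. it anchors an unstable arc, or
2. it meets $\partial S$ but not $\partial S'$, or
3. it is an endpoint of an edge satisfying 1 or 2.

The overlay of $\partial B$, $\partial S$ and $\partial S'$ has size $O(n)$. So the stable pairs and the active features can be found in $\tilde O(n)$ time.

**Lemma 14.** For $\alpha<\beta<\alpha'$, every arc of a regular optimum $S_\beta$ lies in a stable gap or has two active anchors.

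*Proof.* The interior of the arc lies in a component $Y$ of $\operatorname{int}S'\setminus S$, and its anchors meet $\partial Y$. Suppose $Y$ is not a stable gap. Each arc of $S$ or $S'$ borders only one component, so by Lemma 13 all arcs bounding $Y$ are unstable.

Consider an open input edge that meets $\partial Y$. If an arc bounding $Y$ ends on it, the edge satisfies 1. Otherwise $Y$ borders the entire edge, and the edge satisfies 2. A vertex on $\partial Y$ is an endpoint of an arc or an edge bounding $Y$, so it satisfies 1 or 3. ∎

**Proof of Theorem 3.** Solve the two extreme scales, and then bisect the set of scales recursively. Consider an interval whose endpoints have optima $S,S'$, with $k$ active features.

If $k=0$, Lemmas 13 and 14 and (F2) show that the description is constant throughout the interval, and we stop. If the two scales are adjacent, we record the changes between them and stop.

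Otherwise let $\beta$ be the middle scale. Take as fixed arcs the $\beta$-arcs of the stable types. Use Lemma 12 to list the $m=O(k^2)$ candidates with active anchors. By Lemmas 13 and 14, Proposition 4 applies. Since $k=O(n)$, solving scale $\beta$ takes time
$$\tilde O\big(nk+k^2+(k^2n)^{2/3}\big)=\tilde O(nk).$$

At a fixed recursion depth, apply the bound on runs to all optima computed so far. The intervals at that depth have $O(n)$ unstable arcs in total. Each feature satisfies condition 2 in at most one of these intervals. So the values of $k$ sum to $O(n)$, and the depth costs $\tilde O(n^2)$. There are $O(\Lambda)$ depths. ∎

## 9. Consequences and limits

**Corollary 15.** In time $n^2\log^{O(1)}(U/\varepsilon)$ one can compute a hierarchy of size $O(n)$ that provides a $(1+\varepsilon)$-approximate solution for every $\alpha\in[0,\infty]$.

*Proof.* Apply Theorem 3 with $U'=\lceil4nU^2/\varepsilon\rceil$, and use $B$ itself at scale 0.

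For $\alpha\le U'$, use the optimum of the largest grid scale not exceeding $\alpha$. Its perimeter is at most $\operatorname{per}B\le2nU$, so the additive error is at most $2nU/U'$. The optimal value is at least $|B|\ge1/2$.

For $\alpha>U'$, use the optimum $S$ at scale $U'$. Let $T\subseteq\operatorname{conv}B$ be an optimum at $\alpha$. Optimality of $S$ gives $\operatorname{per}S\le\operatorname{per}T+U^2/U'$, and $\operatorname{per}T\ge1$. For finite $\alpha$, (F2) also gives $|S|\le|T|$. ∎

The *Cheeger constant* of a domain $\Omega$ is $h(\Omega)=\inf_{E\subseteq\Omega}\operatorname{per}(E)/|E|$. Kawohl and Lachand-Robert [8] give a constructive solution for convex polygons.

**Corollary 16.** The Cheeger constant of any polygonal domain with $n$ integer vertices in $[0,U]^2$, possibly with holes, can be computed to $j$ bits in time $n^2(j+\log U)^{O(1)}$.

*Proof.* Let $B$ be a surrounding box with $\Omega$ removed. An optimum is the box minus a set $E\subseteq\Omega$ that minimizes $\alpha\operatorname{per}(E)-|E|$. This set is nonempty for $\alpha<1/h(\Omega)$ and empty for $\alpha>1/h(\Omega)$. Apply binary search with Theorem 1. ∎

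Our running times depend polynomially on the bit length of the input, whereas the single-scale bound of [1] does not. Theorem 3 gives exact optima at the grid scales and locates the breakpoints between them to any prescribed precision. It does not compute the breakpoints symbolically. Whether near-linear time is possible remains open, and it would require handling the candidate arcs without listing them.
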